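\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Aisle}{Aisle}
\DeclareMathOperator{\Wide}{Wide}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\aisle}{\mathsf{aisle}}
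\DeclareMathOperator{\wide}{\mathsf{wide}}
\DeclareMathOperator{\gen}{\mathsf{gen}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\Nc}{\mathbf{Nc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\kp}{{\kappa(\p)}}

\begin{document}
\title[A short proof of the telescope conjecture for Dynkin quivers]{A short proof of the telescope conjecture\\ for t-structures over noetherian path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a Dynkin quiver and $R$ a commutative noetherian ring. Sabatini classified the compactly generated t-structures of $\cD(RQ)$ and showed that there are no other homotopically smashing ones. We give a short proof of this theorem, in which one noetherian induction on ideals replaces support theory, the local to global principle and the minimality of stalk subcategories. The commutative case is not assumed. A similar induction classifies the wide subcategories of $\mods(RQ)$, with no regularity hypothesis on $R$.
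\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The coaisle of a compactly generated t-structure is closed under directed homotopy colimits; in the terminology of \cite{SSV}, the t-structure is homotopically smashing. The telescope conjecture for t-structures is the converse statement.

For a commutative noetherian ring $R$, the stable case is a theorem of Neeman \cite{Nee}, which Antieau and Stevenson \cite{AS} carried over to the path algebra $RQ$ of a Dynkin quiver. Beyond the stable case, the compactly generated t-structures of $\cD(R)$ were described by Alonso, Jerem\'ias and Saor\'in \cite{AJS}, and the conjecture for $\cD(R)$ was settled by Hrbek and Nakamura \cite{HN}. The common generalization is the following theorem of Sabatini \cite[Theorems A and 4.2]{Sab}, of which we give a simpler proof.

\begin{mainthm}[Theorems \ref{Main} and \ref{FiltNc}]\label{ThmA}
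For every commutative noetherian ring $R$ and every Dynkin quiver $Q$:
\begin{enumerate}
\item The compactly generated aisles of $\cD(RQ)$ are classified by an isomorphism of posets
\[\Aisle_{\mathrm{cg}}(\cD(RQ))\cong\Hom_{\mathrm{Pos}}(\Spec(R),\Filt(\Nc(Q)));\]
\item All homotopically smashing t-structures of $\cD(RQ)$ are compactly generated.
\end{enumerate}
\end{mainthm}

\noindent Here $\Filt(\Nc(Q))$ is the set of non-increasing $\bZ$-indexed sequences of noncrossing partitions. As in \cite{Sab}, it is identified with the poset of aisles of $\cD(\bK Q)$ for a field $\bK$. We make the resulting order explicit in Appendix \ref{App}; it is not the termwise order (Example \ref{Order}).

Like \cite{HN} and \cite{Sab}, we recognize a coaisle by the complexes over residue fields that it contains. The main difficulty is to show that this is possible. In \cite[Theorems 2.2 and 2.3]{Sab}, a complex is rebuilt from its local cohomology complexes by transfinite induction, and these are rebuilt from residue fields by means of infinite Koszul complexes. The later treatment by Hrbek and Sabatini \cite[Theorem A]{HS} relies on the same two steps. We replace both by one observation. If a complex $Y$ lies outside a homotopically smashing coaisle, choose an ideal $\p$ maximal such that $\RHom_R(R/\p,Y)$ lies outside it. Then $\p$ is prime, and the complex remains outside the coaisle after localization at $\p$. The proof consists of two short exact sequences. Its model is the classical principle that ideals maximal for a property tend to be prime (see \cite{LR}).

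The quiver side becomes shorter too. We lift the indecomposable representations to $\bZ$ with the Nakayama functor, and read off the orthogonality relations from base change. Thus we need neither the structure theory of rigid lattices, nor tree modules, nor the description of coaisles in \cite[Theorem 3.9]{Sab}. Apart from basic commutative and homological algebra, the only inputs are the standard facts (T1), (T2), (D1), (D2) of Section \ref{Prelim} and, for the translation into noncrossing partitions, two results of Ingalls and Thomas \cite{IT}.

A similar induction works for modules. It gives the second main result of \cite{Sab}, proved there for regular $R$, over all noetherian rings. We have not found this case in the literature; see \cite{Tak} for $Q=A_1$, and \cite{IK} for the analogous study of torsion classes through residue fields.

\begin{mainthm}[Theorem \ref{WideThm}]\label{ThmB}
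For every commutative noetherian ring $R$ and every Dynkin quiver $Q$, there is an isomorphism of posets
\[\Wide(RQ)\cong\Hom_{\mathrm{Pos}}(\Spec(R),\Nc(Q)).\]
\end{mainthm}

\subsection*{Structure of the paper}
\textbf{Section \ref{Prelim}} collects background material. \textbf{Section \ref{LTGsec}} contains the noetherian induction. In \textbf{Section \ref{DynLift}} we lift the indecomposables and determine which of their reductions lie in a given coaisle. The main results are deduced in \textbf{Section \ref{MainRes}}, and \textbf{Appendix \ref{App}} translates aisles over a field into noncrossing partitions.

\subsection*{Notation and conventions}
Throughout, $R$ is a commutative noetherian ring, $Q$ is a Dynkin quiver and $\bK$ is a field. The set $\Spec(R)$ is ordered by inclusion, $\kp$ is the residue field at $\p$, and $\Hom_{\mathrm{Pos}}$ denotes order-preserving maps with the pointwise order. An unadorned $\otimes$ is over $\bZ$. Subcategories are full, additive and closed under isomorphisms. The classes $\cX^\perp$ and ${}^\perp\cX$ are defined by the vanishing of $\Hom(\cX,-)$ and $\Hom(-,\cX)$. For a noetherian ring $\Lambda$, we write $\cD^c(\Lambda)$ for the compact objects of the derived category $\cD(\Lambda)$, and $\mods(\Lambda)$ for the finitely generated modules. A subcategory of $\mods(\Lambda)$ is \emph{wide} if it is closed under kernels, cokernels and extensions; these form the poset $\Wide(\Lambda)$.

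\section{Preliminaries}\label{Prelim}
\subsection{t-structures}
A \emph{t-structure} in $\cD(\Lambda)$ is a pair of subcategories $(\cU,\cV)$, the \emph{aisle} and the \emph{coaisle}, such that $\cV=\cU^\perp$, $\cU={}^\perp\cV$, $\cU[1]\subseteq\cU$, and every $X$ fits in a triangle $U\to X\to V\to U[1]$ with $U\in\cU$ and $V\in\cV$. Both classes are closed under extensions and summands, and $\cV[-1]\subseteq\cV$. A subcategory is \emph{suspended} if it is closed under extensions, summands and $[1]$.
\begin{itemize}
\item[(T1)] \cite[Theorem 3.4]{AJSo} Every set of objects $\cS$ lies in a smallest aisle $\aisle\langle\cS\rangle$, whose coaisle is $\{S[n]\mid S\in\cS,\ n\geq0\}^\perp$. The aisles obtained from sets $\cS\subseteq\cD^c(\Lambda)$ are called \emph{compactly generated}.
\item[(T2)] \cite[Theorem 4.5]{SP} If $\cS\subseteq\cD^c(\Lambda)$ is suspended, then $\aisle\langle\cS\rangle\cap\cD^c(\Lambda)=\cS$.
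\end{itemize}
A t-structure, or its coaisle $\cV$, is \emph{homotopically smashing} if $\varinjlim Y_i\in\cV$ for every direct system $(Y_i)$ of complexes and chain maps with all $Y_i\in\cV$ (see \cite[Fact 2.1 and Example A.2]{HN}). Such a coaisle is closed under coproducts. Compactly generated t-structures are homotopically smashing, because $\Hom_{\cD(\Lambda)}(P,-)$ commutes with direct limits of complexes when $P$ is perfect.

The following closure properties are well known; compare \cite[Proposition 1.11]{Sab}.

\begin{lem}\label{Closure}
Let $(\cU,\cV)$ be a t-structure in $\cD(RQ)$.
\begin{enumerate}
\item If $S$ is a quotient ring of $R$ and $X\in\cU$ is a complex of $SQ$-modules, then $N\Lo_SX\in\cU$ for every $S$-module $N$.
\item If $Y\in\cV$, then $\RHom_R(N,Y)\in\cV$ for every $R$-module $N$.
\item If $\cV$ is homotopically smashing and $Y\in\cV$, then $Y_\p\in\cV$ for every prime $\p$.
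\end{enumerate}
\end{lem}
\begin{proof}
A complex $X$ lies in $\cU$ exactly when, for all $Y\in\cV$, the cohomology of $\RHom_{RQ}(X,Y)$ is concentrated in positive degrees. This property passes to
\[\RHom_S(N,\RHom_{RQ}(X,Y))\cong\RHom_{RQ}(N\Lo_SX,Y),\]
which proves (1). Taking $S=R$, we get (2) by adjunction. For (3), write the flat module $R_\p$ as a direct limit of finite free modules.
\end{proof}

\subsection{Representations over fields}
We regard complexes of $\kp Q$-modules as objects of $\cD(RQ)$ by restriction of scalars. For $X\in\cD(RQ)$ and $Y\in\cD(\kp Q)$ we then have the adjunction
\begin{equation}\label{Adj}
\Hom_{\cD(RQ)}(X,Y)\cong\Hom_{\cD(\kp Q)}(\kp\Lo_RX,Y).
\end{equation}
The algebra $\bK Q$ is hereditary and, by Gabriel's theorem, of finite representation type. Writing $e_i$ for the idempotent at a vertex $i$, this has two classical consequences.
\begin{itemize}
\item[(D1)] Every object of $\cD(\bK Q)$ is a coproduct of shifts of finite-dimensional indecomposable modules. Indeed, a complex is the sum of its shifted cohomology modules, and these decompose by \cite{RT}.
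\item[(D2)] The Nakayama functor $\nu_\bK=\Hom_\bK(\bK Q,\bK)\Lo_{\bK Q}-$ is an autoequivalence of $\cD^c(\bK Q)$, and the indecomposable objects are the $\nu_\bK^m(\bK Qe_i)[n]$ with $m\geq0$ and $n\in\bZ$. Indeed, $\nu_\bK[-1]$ is the Auslander--Reiten translation \cite[I.4]{Hap}, and every indecomposable module is preinjective \cite[VIII.1]{ARS}.
\end{itemize}

\section{Local to global principle by noetherian induction}\label{LTGsec}
For $Y\in\cD(RQ)$ and $\p\in\Spec(R)$, the \emph{fibre} of $Y$ at $\p$ is the complex of $\kp Q$-modules
\[F_\p Y=\RHom_R(R/\p,Y)_\p.\]

\begin{thm}\label{LTG}
Let $\cV$ be a homotopically smashing coaisle of $\cD(RQ)$. A complex $Y$ lies in $\cV$ if and only if $F_\p Y\in\cV$ for every $\p\in\Spec(R)$.
\end{thm}
\begin{proof}
The condition is necessary by Lemma \ref{Closure} (2) and (3). Conversely, let $Y\notin\cV$. We may assume that $Y$ is K-injective with injective terms over $RQ$, and hence also over $R$, since $RQ$ is $R$-flat. For an ideal $\fa$, the subcomplex $Y(\fa)\subseteq Y$ of elements killed by $\fa$ then represents $\RHom_R(R/\fa,Y)$. For $x\in R$, applying $\Hom_R(-,Y)$ to $0\to R/(\fa:x)\xrightarrow{x}R/\fa\to R/(\fa+xR)\to0$ gives an exact sequence of complexes
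\begin{equation}\label{Seq}
0\longrightarrow Y(\fa+xR)\longrightarrow Y(\fa)\xrightarrow{\ x\ }Y(\fa:x)\longrightarrow0.
\end{equation}

As $Y(0)=Y\notin\cV$, there is an ideal $\p$ maximal with $Y(\p)\notin\cV$. It is proper, since $Y(R)=0$. Take $\fa=\p$ and $x\notin\p$ in \eqref{Seq}. The first term lies in $\cV$ and the second does not, so the third does not. By maximality, $(\p:x)=\p$. Thus $\p$ is prime.

Now \eqref{Seq} says that each $x\notin\p$ acts surjectively on $Y(\p)$, with kernel $Y(\p+xR)\in\cV$. Hence localization at $\p$ yields an exact sequence of complexes
\[0\longrightarrow\bigcup_{x\notin\p}Y(\p+xR)\longrightarrow Y(\p)\longrightarrow F_\p Y\longrightarrow0.\]
The union is directed, because the kernel of $xy$ contains those of $x$ and $y$. So it lies in $\cV$. Since $Y(\p)\notin\cV$, we conclude that $F_\p Y\notin\cV$.
\end{proof}

\section{Dynkin quivers and integral lifts}\label{DynLift}
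A \emph{lattice} is a $\bZ Q$-module which is free of finite rank over $\bZ$. For a complex $L$ of $\bZ Q$-modules and a commutative ring $S$, put $L_S=S\Lo L\in\cD(SQ)$.

\begin{prop}\label{Lift}
There is a set $\cL\subseteq\cD^c(\bZ Q)$ of shifted lattices, closed under all shifts, such that:
\begin{enumerate}
\item For every field $\bK$, the indecomposable objects of $\cD^c(\bK Q)$ are the $L_\bK$ with $L\in\cL$;
\item For $L,M\in\cL$, the group $\Hom_{\cD(\bZ Q)}(L,M)$ is free, and for every commutative ring $S$
\[\Hom_{\cD(SQ)}(L_S,M_S)\cong S\otimes\Hom_{\cD(\bZ Q)}(L,M).\]
\end{enumerate}
\end{prop}
\begin{proof}
The ring $\bZ Q$ is noetherian of finite global dimension, so $\nu=\Hom_\bZ(\bZ Q,\bZ)\Lo_{\bZ Q}-$ preserves $\cD^c(\bZ Q)$. Let $\cL$ consist of the objects $\nu^m(\bZ Qe_i)[n]$ with $m\geq0$ and $n\in\bZ$. Since $(\nu X)_\bK\cong\nu_\bK(X_\bK)$, statement (1) is (D2).

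Let $L=\nu^m(\bZ Qe_i)[n]$ and $M\in\cL$. Then $C=\RHom_{\bZ Q}(L,M)$ is a perfect complex of abelian groups, and $S\Lo C\cong\RHom_{SQ}(L_S,M_S)$. In particular,
\[\bK\Lo C\cong e_i\,\nu_\bK^{-m}(M_\bK)[-n].\]
This has cohomology in at most one degree, as the indecomposable object $\nu_\bK^{-m}(M_\bK)$ is a shifted module. If some $H^j(C)$ had $p$-torsion, then $\mathbb{F}_p\Lo C$ would have cohomology in both degrees $j-1$ and $j$. So $H^*(C)$ is free, and (2) follows.

Taking $L=\bZ Qe_i$ for all $i$ shows that $H^*(M)$ is free over $\bZ$. It sits in a single degree because $H^*(M_{\mathbb{Q}})$ does. So we may replace each $M\in\cL$ by its cohomology, a shifted lattice.
\end{proof}

\begin{rem}
By (2), $L_R$ is a shift of an exceptional free $RQ$-lattice. By Crawley-Boevey's uniqueness theorem \cite{CB}, it is therefore the lift denoted $\widetilde{L_\bK}$ in \cite{Sab}. We mention this only to compare notation.
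\end{rem}

For $L,M\in\cL$, write $L\perp M$ if $\Hom_{\cD(\bK Q)}(L_\bK,M_\bK)=0$. By Proposition \ref{Lift} (2), this relation is independent of $\bK$. It defines subsets $A^\perp,{}^\perp A\subseteq\cL$ for each $A\subseteq\cL$, and a poset under inclusion
\[\Aisle(Q)=\{A\subseteq\cL\mid A[1]\subseteq A={}^\perp(A^\perp)\}.\]

\begin{cor}\label{Field}
For every field $\bK$, all aisles of $\cD(\bK Q)$ are compactly generated, and $\cX\mapsto\{L\in\cL\mid L_\bK\in\cX\}$ is an isomorphism of posets $\Aisle(\cD(\bK Q))\cong\Aisle(Q)$.
\end{cor}
\begin{proof}
By (D1), a class $\cX$ closed under summands and coproducts consists of the coproducts of the compact objects $L_\bK$ that it contains. Let $A$ be the set of these $L$. By compactness, $\cX^\perp$ and ${}^\perp\cX$ are the classes of the same kind corresponding to $A^\perp$ and ${}^\perp A$. So the map is well defined, and it preserves and reflects inclusions. By (T1), any $A\in\Aisle(Q)$ is the image of $\aisle\langle L_\bK\mid L\in A\rangle$.
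\end{proof}

To a coaisle $\cV$ of $\cD(RQ)$ and a prime $\p$ we attach the set
\[\omega_\cV(\p)=\{M\in\cL\mid M_\kp\in\cV\}.\]

\subsection{Compactly generated t-structures}
For $\sigma\in\Hom_{\mathrm{Pos}}(\Spec(R),\Aisle(Q))$, put
\[\cU_\sigma=\aisle\langle L_{R/\q}\mid\q\in\Spec(R),\ L\in\sigma(\q)\rangle\qquad\text{and}\qquad\cV_\sigma=\cU_\sigma^\perp.\]
As in \cite{AJS,Sab}, compact generators are provided by Koszul complexes. Let $K(\q)$ be the Koszul complex on a chosen set of $r$ generators of $\q$, placed in degrees $-r,\dots,0$.

\begin{lem}\label{Koszul}
Let $L\in\cL$. An aisle $\cU$ of $\cD(RQ)$ contains $L_{R/\q}$ if and only if it contains the compact object $K(\q)\otimes L$.
\end{lem}
\begin{proof}
The differential of $R/\q\otimes_RK(\q)$ is zero, so $L_{R/\q}$ is a summand of $R/\q\Lo_R(K(\q)\otimes L)$. Conversely, $\q$ kills the cohomology of $K(\q)$, so $K(\q)\otimes L$ is an iterated extension of the objects $H^{-i}(K(\q))\Lo_{R/\q}L_{R/\q}[i]$ with $0\leq i\leq r$. Both implications now follow from Lemma \ref{Closure} (1).
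\end{proof}

\begin{prop}\label{Real}
The aisle $\cU_\sigma$ is compactly generated, and for every prime $\p$
\[\omega_{\cV_\sigma}(\p)=\sigma(\p)^\perp\qquad\text{and}\qquad\{L\in\cL\mid L_{R/\p}\in\cU_\sigma\}=\sigma(\p).\]
\end{prop}
\begin{proof}
By Lemma \ref{Koszul}, $\cU_\sigma$ is generated by the compact objects $K(\q)\otimes L$ with $L\in\sigma(\q)$. They form a set closed under $[1]$, whose right orthogonal is thus $\cV_\sigma$. The complex $\kp\otimes_RK(\q)$ has zero differential if $\q\subseteq\p$, and is acyclic otherwise. So \eqref{Adj} gives, for all $L,M\in\cL$,
\begin{equation}\label{Orth}
\Hom_{\cD(RQ)}(K(\q)\otimes L,M_\kp)=0\iff\q\nsubseteq\p\ \text{ or }\ L[i]\perp M\text{ for all }0\leq i\leq r.
\end{equation}
Therefore $\omega_{\cV_\sigma}(\p)=\bigcap_{\q\subseteq\p}\sigma(\q)^\perp=\sigma(\p)^\perp$.

If $L_{R/\p}\in\cU_\sigma$, then $K(\p)\otimes L\in\cU_\sigma$ has no nonzero map to $M_\kp$ for $M\in\sigma(\p)^\perp$. By \eqref{Orth}, $L\in{}^\perp(\sigma(\p)^\perp)=\sigma(\p)$. The reverse inclusion holds by definition of $\cU_\sigma$.
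\end{proof}

\subsection{Homotopically smashing t-structures}
We show that $\omega_\cV$ determines a homotopically smashing coaisle $\cV$, and that it always has the form just found.

\begin{prop}\label{Compare}
Let $\cV$ and $\cV'$ be homotopically smashing coaisles of $\cD(RQ)$. Then $\cV\subseteq\cV'$ if and only if $\omega_\cV(\p)\subseteq\omega_{\cV'}(\p)$ for all $\p$.
\end{prop}
\begin{proof}
Necessity is clear. Assume the condition and let $Y\in\cV$. Each fibre $F_\p Y$ lies in $\cV$ by Theorem \ref{LTG}, and is a coproduct of objects $M_\kp$ by (D1). These summands lie in $\cV$, hence in $\cV'$. So all fibres of $Y$ lie in $\cV'$, and $Y\in\cV'$ by Theorem \ref{LTG}.
\end{proof}

The second half of the next proof is the argument of \cite[Lemmas 2.8 and 2.9]{HN}, tensored with a lattice.

\begin{prop}\label{Mono}
Let $(\cU,\cV)$ be a homotopically smashing t-structure in $\cD(RQ)$. There is $\sigma\in\Hom_{\mathrm{Pos}}(\Spec(R),\Aisle(Q))$ such that $\omega_\cV(\p)=\sigma(\p)^\perp$ for all $\p$.
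\end{prop}
\begin{proof}
Put $\sigma(\p)={}^\perp\omega_\cV(\p)$. This set belongs to $\Aisle(Q)$, as $\omega_\cV(\p)$ is closed under $[-1]$. By \eqref{Adj} and (D1), we have $\omega_\cV(\p)=B^\perp$, where $B$ is the set of $L\in\cL$ such that $L_\kp$ is a summand of $\kp\Lo_RU$ in $\cD(\kp Q)$ for some $U\in\cU$. Hence $\sigma(\p)^\perp=({}^\perp(B^\perp))^\perp=B^\perp=\omega_\cV(\p)$.

It remains to prove that $\omega_\cV(\q)\subseteq\omega_\cV(\p)$ whenever $\p\subseteq\q$. Let $M_{\kappa(\q)}\in\cV$. The injective envelope $E$ of $R/\q$ is a directed union of $R_\q$-modules of finite length, that is, of iterated extensions of $\kappa(\q)$. So $E\otimes M\in\cV$. As $E$ is injective and $M$ is a shifted lattice, Lemma \ref{Closure} (2) gives
\[\Hom_R(\kp,E)\otimes M\cong\RHom_R(\kp,E\otimes M)\in\cV.\]
The $\kp$-vector space $\Hom_R(\kp,E)$ is nonzero, because $R/\p\to R/\q\subseteq E$ extends to $\kp$. Thus $M_\kp$ is a summand of an object of $\cV$.
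\end{proof}

\section{Main results}\label{MainRes}
\subsection{Telescope conjecture and classification}
By Corollary \ref{Field}, the following statement is \cite[Theorem 4.2]{Sab}, with the same assignments. Together with Theorem \ref{FiltNc}, it gives Theorem \ref{ThmA}.

\begin{thm}\label{Main}
For every commutative noetherian ring $R$ and every Dynkin quiver $Q$:
\begin{enumerate}
\item The map $\sigma\mapsto\cU_\sigma$ is an isomorphism of posets
\[\Hom_{\mathrm{Pos}}(\Spec(R),\Aisle(Q))\longrightarrow\Aisle_{\mathrm{cg}}(\cD(RQ)),\]
whose inverse sends $\cU$ to the map $\p\mapsto\{L\in\cL\mid L_{R/\p}\in\cU\}$;
\item All homotopically smashing t-structures of $\cD(RQ)$ are compactly generated.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(\cU,\cV)$ be homotopically smashing, and take $\sigma$ as in Proposition \ref{Mono}. By Proposition \ref{Real}, the t-structure $(\cU_\sigma,\cV_\sigma)$ is compactly generated, hence homotopically smashing, and $\omega_{\cV_\sigma}=\omega_\cV$. So $\cV=\cV_\sigma$ by Proposition \ref{Compare}. This proves (2), and also the surjectivity in (1). By Proposition \ref{Real}, the second map in (1) recovers $\sigma$ from $\cU_\sigma$. Both maps clearly preserve the order.
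\end{proof}

\subsection{Wide subcategories}
This subsection is not needed for Theorem \ref{ThmA}. Let $\cL_0$ be the set of members of $\cL$ concentrated in degree $0$. For $M\in\cL_0$ and a $\bZ Q$-module $X$, the standard projective resolution of $M$ shows that $\RHom_{\bZ Q}(M,X)$ is represented by the two-term complex
\[C(M,X)=\Big(\bigoplus_{i}\Hom_\bZ(M_i,X_i)\longrightarrow\bigoplus_{i\to j}\Hom_\bZ(M_i,X_j)\Big),\]
where the sums run over the vertices and the arrows of $Q$. Both terms are exact in $X$. So the modules $X$ with $C(M,X)$ acyclic are closed under kernels, cokernels and extensions.

For $M,L\in\cL_0$, Proposition \ref{Lift} (2) shows that the relation ``$C(M,L_S)$ is acyclic'' is the same for all nonzero commutative rings $S$. Write ${}^\circ A$ and $A^\circ$ for the left and right orthogonals of $A\subseteq\cL_0$ under this relation. For every field $\bK$, we identify $\cC\in\Wide(\bK Q)$ with the set $A=\{L\in\cL_0\mid L_\bK\in\cC\}$.

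The sets that arise are exactly those with $A=({}^\circ A)^\circ$, so they do not depend on $\bK$. Indeed, right orthogonals give wide subcategories, as just noted. Conversely, the complexes with cohomology in $\cC$ form a thick subcategory $\cS\subseteq\cD^c(\bK Q)$. By (T2) and (D1), every thick subcategory satisfies $\cS={}^\perp(\cS^\perp)$ inside $\cD^c(\bK Q)$. Applying this over the opposite quiver to the $\bK$-dual of $\cS$, we get $\cS=({}^\perp\cS)^\perp$, that is, $A=({}^\circ A)^\circ$.

For $\cW\in\Wide(RQ)$, let $\cW(\p)\subseteq\mods(\kp Q)$ consist of the modules $Z_\p$ with $Z\in\cW$ and $\p Z=0$.

\begin{lem}\label{WideLem}
Let $\cW\subseteq\cW'$ be wide subcategories of $\mods(RQ)$.
\begin{enumerate}
\item Each $\cW(\p)$ is wide.
\item ${}^\circ\cW(\p)=\{M\in\cL_0\mid C(M,X_\p)\text{ is acyclic for all }X\in\cW\}$.
\item If $\cW(\p)=\cW'(\p)$ for all $\p$, then $\cW=\cW'$.
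\end{enumerate}
\end{lem}
\begin{proof}
(1) On $\mods((R/\p)Q)$, the functors $\Hom$ and $\Ext^1$ commute with localization. So every morphism or extension class between objects of $\cW(\p)$ comes, up to a nonzero scalar, from one over $(R/\p)Q$ between objects of $\cW$. The scalar does not affect the kernel, the cokernel or the middle term.

(2) The inclusion $\supseteq$ is clear. Let $M\in{}^\circ\cW(\p)$ and $X\in\cW$. The cohomology modules of $K(\p)\otimes_RX$ lie in $\cW$ and are killed by $\p$. Hence
\[K(\p)\otimes_RC(M,X_\p)\cong\RHom_{\bZ Q}(M,K(\p)\otimes_RX_\p)\]
is acyclic. If $C(M,X_\p)$ had a top nonzero cohomology module $H$, then $H/\p H$ would be a cohomology module of the left-hand side. It would be nonzero by Nakayama's lemma, a contradiction.

(3) Otherwise, choose $X\in\cW'\setminus\cW$ whose annihilator $\p\subsetneq R$ is as large as possible. For $x\notin\p$, the kernel of $x$ on $X$ has a larger annihilator, so it lies in $\cW$. Hence $xX\in\cW'\setminus\cW$, and its annihilator $(\p:x)$ equals $\p$. Thus $\p$ is prime. Since $X_\p\in\cW'(\p)=\cW(\p)$, there are $Z\in\cW$ with $\p Z=0$ and $f\colon Z\to X$ with $f_\p$ invertible. The kernel and cokernel of $f$ lie in $\cW'$ and have annihilators strictly containing $\p$, so they lie in $\cW$. Then so do the image of $f$ and $X$, a contradiction.
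\end{proof}

Since $\Wide(\bK Q)\cong\Nc(Q)$ by \cite{IT} (see (IT1) below), the next statement gives Theorem \ref{ThmB}.

\begin{thm}\label{WideThm}
The map $\cW\mapsto(\p\mapsto\cW(\p))$ is an isomorphism of posets
\[\Wide(RQ)\longrightarrow\Hom_{\mathrm{Pos}}(\Spec(R),\Wide(\bK Q)).\]
Its inverse sends $\sigma$ to $\wide\langle L_{R/\p}\mid\p\in\Spec(R),\ L\in\sigma(\p)\rangle$, the smallest wide subcategory containing these modules. Moreover, $\cW(\p)=\{L\in\cL_0\mid L_{R/\p}\in\cW\}$.
\end{thm}
\begin{proof}
For $\p\subseteq\q$, Lemma \ref{WideLem} (2) gives ${}^\circ\cW(\q)\subseteq{}^\circ\cW(\p)$, so $\cW(\p)\subseteq\cW(\q)$. Thus the map is well defined. Given an order-preserving $\sigma$, consider the wide subcategory
\[\cW_\sigma=\{X\in\mods(RQ)\mid C(M,X_\q)\text{ is acyclic for all }\q\text{ and all }M\in{}^\circ\sigma(\q)\}.\]
It contains $L_{R/\p}$ for $L\in\sigma(\p)$: the localization at $\q$ vanishes unless $\p\subseteq\q$, and in that case $L\in\sigma(\q)$. Therefore $\sigma(\p)\subseteq\cW_\sigma(\p)\subseteq({}^\circ\sigma(\p))^\circ=\sigma(\p)$. Conversely, if $\sigma$ is the image of $\cW$, then $\cW\subseteq\cW_\sigma$ by Lemma \ref{WideLem} (2), and equality holds by (3). So the two maps are mutually inverse, and both preserve the order. Finally, the $L_{R/\p}$ with $L\in\sigma(\p)$ generate a wide subcategory of $\cW_\sigma$ whose image is again $\sigma$, so they generate $\cW_\sigma$. The last assertion follows.
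\end{proof}

\appendix
\section{Aisles over a field and noncrossing partitions}\label{App}
By Corollary \ref{Field}, we may take $\bK$ algebraically closed. For $\cH\subseteq\mods(\bK Q)$, let $\gen(\cH)$ be the class of quotients of objects of $\cH$, and put
\[\alpha(\cH)=\{B\in\cH\mid\ker f\in\cH\text{ for all }f\colon A\to B\text{ with }A\in\cH\}.\]
A \emph{torsion class} of a wide subcategory $\cW$ is a subcategory closed under extensions and under quotients in $\cW$. We use two results of Ingalls and Thomas.
\begin{itemize}
\item[(IT1)] \cite[Theorem 1.1 and the discussion after it]{IT} The poset $\Wide(\bK Q)$ is isomorphic to the poset $\Nc(Q)$ of noncrossing partitions of $Q$.
\item[(IT2)] \cite[Corollaries 2.17 and 2.22]{IT} For $\cW\in\Wide(\bK Q)$, the map $\alpha$ is a bijection from the torsion classes of $\cW$ to the wide subcategories contained in $\cW$. Its inverse is $\cW'\mapsto\gen(\cW')\cap\cW$.
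\end{itemize}
By (IT1), an element of $\Filt(\Nc(Q))$ is a sequence $w=(\cW_n)_{n\in\bZ}$ of wide subcategories with $\cW_n\supseteq\cW_{n+1}$. We set
\[\cH_n(w)=\gen(\cW_n)\cap\cW_{n-1},\]
and declare that $w\leq w'$ when $\cH_n(w)\subseteq\cH_n(w')$ for all $n$.

The bijection below is that of \cite[Theorem A.3]{Sab}, which specializes \cite{SR}, and the check of extension closure is the same. Following Sakai \cite{Sak}, we view each $\cH_n$ as a torsion class in $\cW_{n-1}$. This lets us apply (IT2) as it stands.

\begin{thm}\label{FiltNc}
There is an isomorphism of posets $\Filt(\Nc(Q))\cong\Aisle(Q)$.
\end{thm}
\begin{proof}
By Corollary \ref{Field} and (T2), $\Aisle(Q)$ is isomorphic to the poset of suspended subcategories of $\cD^c(\bK Q)$. A complex is the sum of its shifted cohomology modules, so such a subcategory has the form
\[\cS=\{X\in\cD^c(\bK Q)\mid H^n(X)\in\cH_n\text{ for all }n\}\]
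for a unique non-increasing sequence of subcategories $\cH_n\subseteq\mods(\bK Q)$ closed under summands and extensions. We claim that such a sequence defines a suspended subcategory if and only if, for all $n$,
\begin{equation}\tag{$*$}\label{Star}
\ker f\in\cH_n\text{ and }\coker f\in\cH_{n+1}\quad\text{for all }f\colon A\to B\text{ with }A\in\cH_n,\ B\in\cH_{n+1}.
\end{equation}
The condition is necessary, since $\cone(f)[-n-1]$ is an extension of $A[-n]$ by $B[-n-1]$. It is sufficient, since for a triangle $X\to Z\to Y\to X[1]$ the module $H^n(Z)$ is an extension of the kernel of $H^n(Y)\to H^{n+1}(X)$ by the cokernel of $H^{n-1}(Y)\to H^n(X)$. It remains to show that $w\mapsto(\cH_n(w))$ is a bijection onto these sequences.

Given $w$, by (IT2) the class $\cH_n=\cH_n(w)$ is a torsion class of $\cW_{n-1}$ with $\alpha(\cH_n)=\cW_n$. So $w$ is determined by $(\cH_n)$, and $\cH_{n+1}\subseteq\cW_n\subseteq\cH_n$. Let $f$ be as in \eqref{Star}. Then $\ker f\in\cH_n$, because $B\in\alpha(\cH_n)$. As $A$ is a quotient of an object of $\cW_n$, the module $\coker f$ lies in $\cW_n$. Being a quotient of $B$, it lies in $\cH_{n+1}$.

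Conversely, let $(\cH_n)$ satisfy \eqref{Star}, and put $\cW_n=\alpha(\cH_n)$. Then $\cH_{n+1}\subseteq\cW_n\subseteq\cH_n$. There are only finitely many indecomposable modules, so $\cH_{n+1}=\cH_n$ for $n\ll0$. For such $n$, the class $\cW_n=\cH_n$ is wide by \eqref{Star}. Whenever $\cW_n$ is wide, \eqref{Star} shows that $\cH_{n+1}$ is closed under quotients in $\cW_n$, hence is a torsion class of $\cW_n$. By (IT2), $\cW_{n+1}$ is then wide and $\cH_{n+1}=\gen(\cW_{n+1})\cap\cW_n$. By induction, $w=(\cW_n)$ lies in $\Filt(\Nc(Q))$ and $\cH_n=\cH_n(w)$ for all $n$.
\end{proof}

\begin{exmp}\label{Order}
The order on $\Filt(\Nc(Q))$ in Theorem \ref{ThmA} cannot be replaced by the termwise one, even when $R$ is a field. The lattice $\Nc(A_2)$ consists of a minimum, a maximum and three incomparable elements, so it is modular. Hence its filtrations, ordered termwise, form a modular lattice. On the other hand, the aisles of $\cD(\bK A_2)$ between the standard aisles $\cD^{\leq-1}$ and $\cD^{\leq0}$ correspond to the five torsion classes of $\mods(\bK A_2)$. These form a pentagon, which is not modular.
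\end{exmp}

\end{document}
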